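# Symmetry-resolved entanglement in fermionic systems with dephasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the symmetry-resolved von Neumann entropy after a quench in a tight-binding chain with gain, loss and dephasing. Dephasing makes the Lindblad equation non-quadratic and the state non-Gaussian. We prove that a quasiparticle picture nevertheless holds in the weak-dissipative hydrodynamic limit. For the total entropy, the mutual information and the typical charge sectors we obtain closed formulas. For sectors at an extensive distance from the mean, the entropy and the probability follow from a nonlinear kinetic equation for the quasiparticle pairs. Without dephasing, the known gain and loss results for these quantities are recovered.

## 1. Introduction

After a quench in a free-fermion chain, entanglement is carried by pairs of ballistic quasiparticles [1]. When a charge is conserved, the reduced density matrix splits into sectors [2], and the same picture gives the entropy of each sector [3].

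The picture survives weak dissipation if the jump operators are linear in the fermions [4]. Murciano, Calabrese and Alba [5] used this to derive the symmetry-resolved entropy and negativity with gain and loss. Later work treats the negativity for generic quadratic Lindbladians [6] and the entanglement Hamiltonian [7]; see the review [8]. All these results require a Gaussian state. Dephasing, which destroys Gaussianity, was left as an open problem in [5], and the coarse graining of [7] does not apply to it.

The dephased chain is Bethe-ansatz solvable [9], and its Wigner function obeys a linear kinetic equation [10]. The current statistics from a domain wall are known exactly [11], and self-averaging of counting statistics has been studied in the diffusive regime [12]. Local observables under weak dissipation are described by a time-dependent generalised Gibbs ensemble [13]. There are also results on the entropy of single noise realisations in related models [14]. None of this determines the entropy of the dephased state, for which the correlation matrix gives only an upper bound.

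Here we compute this entropy and its resolution into charge sectors, with arbitrary gain, loss and dephasing rates of order $1/\ell$. To our knowledge, this is the first proof of the dissipative quasiparticle picture for a non-quadratic Lindbladian.

Sections 2–4 introduce the quench, the dissipation and the observables. Section 5 states the results. Section 6 derives the kinetic equation and the charge statistics, and Section 7 the entropies. We conclude in Section 8.

## 2. Quantum quenches in the tight-binding chain

On a ring with an even number $L$ of sites we take

$$H=\frac12\sum_j(c_j^\dagger c_{j+1}+c_{j+1}^\dagger c_j).$$

The one-particle Hamiltonian is $h=\cos\hat k$, and the velocity is $v(k)=-\sin k$. We write $x$ for the position operator, $P_j$ for the projector on site $j$, and $\operatorname{diag}Y=\sum_jP_jYP_j$. The operator, Hilbert–Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$.

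Let $\rho[C]$ be the number-conserving Gaussian state with $C_{jl}=\langle c_l^\dagger c_j\rangle$. Its entropy is $\operatorname{tr}s(C)$, where $s(z)=-z\log z-(1-z)\log(1-z)$. No state with correlation matrix $C$ has larger entropy.

The initial state is $\rho[C_{\rm in}]$, with $C_{\rm in}=f_0(\hat k)+f_1(\hat k)(-1)^x$ and $f_0,f_1$ continuous. This matrix couples $k$ only to $k+\pi$, so it is described by a $2\times2$ block $\mathsf c_{\rm in}(k)$, $0\le k<\pi$. For the Néel and dimer states,

$$\mathsf c^{\rm N}_{\rm in}=\tfrac12(1+\sigma^x),\qquad \mathsf c^{\rm D}_{\rm in}=\tfrac12(1-\cos k\,\sigma^z+\sin k\,\sigma^y).$$

The mode occupations are $\rho_0^{\rm N}(k)=1/2$ and $\rho_0^{\rm D}(k)=(1-\cos k)/2$.

## 3. Lindblad evolution with gain, loss and dephasing

The state obeys

$$\dot\rho=-i[H,\rho]+\sum_{j,\alpha}\Big(L_{j,\alpha}\rho L_{j,\alpha}^\dagger-\tfrac12\{L_{j,\alpha}^\dagger L_{j,\alpha},\rho\}\Big),$$

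with jump operators $\sqrt{\gamma^+}c_j^\dagger$, $\sqrt{\gamma^-}c_j$ and $\sqrt\gamma\,c_j^\dagger c_j$. The weak-dissipative hydrodynamic limit is $\ell\to\infty$ with

$$t=\tau\ell,\qquad \gamma=\Gamma/\ell,\qquad\gamma^\pm=\Gamma^\pm/\ell,\qquad L=\Lambda\ell .$$

Here $\tau,\Lambda>0$ and $\Gamma,\Gamma^\pm\ge0$ are fixed. The notation $\lesssim$ hides constants independent of $\ell$.

The gain and loss generator is invariant under one-particle unitaries, so it commutes with the other terms. We apply it first. This replaces $C_{\rm in}$ by

$$C_0=b\,C_{\rm in}+n_\infty(1-b),\qquad b=e^{-(\gamma^++\gamma^-)t},\qquad n_\infty=\frac{\gamma^+}{\gamma^++\gamma^-},$$

with $C_0=C_{\rm in}$ if $\gamma^\pm=0$. We call the corresponding block $\mathsf c(k)$.

Dephasing is the average over a white-noise potential. Let $W_j$ be independent Brownian motions with filtration $\mathcal F_u$, and set

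$$U_u=e^{-i\Theta_u}V_u,\qquad \Theta_u=\sqrt\gamma\sum_jW_j(u)P_j,\qquad i\dot V_u=e^{i\Theta_u}he^{-i\Theta_u}V_u,\qquad V_0=1. \tag{1}$$

Itô's formula gives

$$\rho_t=\mathbb E\,\rho[C_t],\qquad C_u=U_uC_0U_u^\dagger .$$

We also write $U_{u,r}=U_uU_r^\dagger$.

Let $D_{j,r}F$ be the Malliavin derivative of a functional $F$ of the noise, and $\|DF\|^2=\sum_j\int_0^t|D_{j,r}F|^2dr$. We use three standard facts.

* **Clark–Ocone formula** [15]: $d\,\mathbb E[F|\mathcal F_r]=\sum_j\mathbb E[D_{j,r}F|\mathcal F_r]\,dW_j$. It implies the Poincaré inequality $\operatorname{Var}(F|\mathcal F_r)\le\mathbb E[\sum_j\int_r^t|D_{j,r'}F|^2dr'\,|\,\mathcal F_r]$.
* **Logarithmic Sobolev inequality** [16]: the law with density proportional to $e^F$ has relative entropy at most half of its own mean of $\|DF\|^2$.
* **Talagrand inequality** [17]: a law with relative entropy $\mathcal H$ can be coupled to Wiener measure so that $\mathbb E\sum_j\int_0^t|\partial_r(W_j-W_j')|^2dr\le2\mathcal H$.

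## 4. Symmetry-resolved entanglement

The subsystem is $A=\{j:j/\ell\in\mathcal A\}$, where $\mathcal A$ is a fixed finite union of intervals. It has $N$ sites, one-particle projector $P$ and charge $Q_A$. If $\Pi_q$ projects on $Q_A=q$, we define

$$p(q)=\operatorname{Tr}\Pi_q\rho_A,\qquad \rho_A(q)=\frac{\Pi_q\rho_A}{p(q)},\qquad S_1(q)=S(\rho_A(q)).$$

Following the large-deviation approach to symmetry resolution [18], we use the charged moment at real fugacity, $Z(\lambda)=\operatorname{Tr}\rho_Ae^{\lambda Q_A}$. Put $a=e^\lambda-1$, and let $C_A$ be the restriction of $C_t$ to $A$. For each noise realisation,

$$e^{\lambda Q_A}\rho[C_A]=e^F\rho[K],\qquad F=\log\det(1+aC_A),\qquad K=\frac{e^\lambda C_A}{1+aC_A}. \tag{2}$$

Hence $Z(\lambda)=\mathbb Ee^F$ and $\partial_\lambda F=\operatorname{tr}K$.

## 5. Quasiparticle picture for symmetry-resolved entropies

### 5.1 Arbitrary charge sectors

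A pair is labelled by its origin $y\in\mathbb R/\Lambda\mathbb Z$ and by $k\in[0,\pi)$. At rescaled time $\xi\in[0,\tau]$, its members $\pm$ are at $y\pm v(k)\xi$. For a $2\times2$ matrix function $\mathsf f(y,k)$, define

$$\langle\mathsf f\rangle=\int dy\int_0^\pi\frac{dk}{2\pi}\operatorname{tr}\mathsf f,\qquad 
\mathsf D_\xi\mathsf f=\begin{pmatrix}d(y+v\xi)&0\\0&d(y-v\xi)\end{pmatrix},$$

$$d(y)=\int_0^\pi\frac{dk}{2\pi}\Big[\mathsf f_{++}(y-v\xi,k)+\mathsf f_{--}(y+v\xi,k)\Big].$$

Thus $d$ is the local density that each member encounters. The diagonal matrix $\chi$, with entries $1_{\mathcal A}(y\pm v\tau)$, records which members end up in $A$.

The unknown is a block matrix $g=(g_{\alpha\beta})_{\alpha,\beta=1,2}$, whose blocks are $2\times2$ matrix functions of $(y,k,\xi)$. With $\mathsf D_\xi$ acting on each block, it obeys

$$\partial_\xi g=-\Gamma\,[\mathsf D_\xi g,\,g], \tag{3}$$

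$$g_{12}=g_{11}\mathsf c\ \ \text{at }\xi=0,\qquad g_{11}=1-ag_{12}\chi,\quad g_{21}=a\chi g_{11},\quad g_{22}=a\chi g_{12}\ \ \text{at }\xi=\tau. \tag{4}$$

Equation (3) has the form of the Eilenberger equation of quasiclassical Keldysh theory [19], extended to include the coherence within a pair. From its solution we form

$$\vartheta_\lambda=e^\lambda\chi\,g_{12}(\tau)\,\chi,\qquad \nu(\lambda)=\langle\vartheta_\lambda\rangle .$$

**Theorem.**

(i) Equations (3)–(4) have exactly one bounded solution that depends analytically on $a\in\mathbb C\setminus(-\infty,-1]$ and has $g_{11}=1$, $g_{21}=g_{22}=0$ at $a=0$.

(ii) For every real $\lambda$, $\ell^{-1}\log Z(\lambda)\to\int_0^\lambda\nu$. Moreover, $S(\rho_A)/\ell\to\langle s(\vartheta_0)\rangle$.

(iii) Suppose $\nu'(0)>0$. Then $\nu$ is strictly increasing, and whenever $q/\ell\to\nu(\lambda)$,

$$\boxed{\ \frac{S_1(q)}\ell\to\langle s(\vartheta_\lambda)\rangle,\qquad -\frac{\log p(q)}\ell\to\lambda\nu(\lambda)-\int_0^\lambda\nu\ } \tag{5}$$

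If $q/\ell$ converges to a point outside the closure of the range of $\nu$, then $\ell^{-1}\log p(q)\to-\infty$.

(iv) If $\Gamma^+,\Gamma^->0$, then $\nu'(0)>0$ and the range of $\nu$ is $(0,|\mathcal A|)$. For a single interval and the Néel or dimer quench on a large enough ring, $\nu'(0)>0$ for all rates.

For the Néel and dimer states the theorem also holds on the infinite chain, with (3)–(4) solved on any sufficiently large ring.

### 5.2 Closed formulas

Consider these two states on the infinite chain. At $a=0$, Eq. (3) becomes $\partial_\xi g_{12}=-\Gamma(1-\mathsf D_\xi)g_{12}$. Its solution is

$$g_{12}(\tau)=n+\beta\big(\mathsf c_{\rm in}-\tfrac12\big),\qquad \beta=e^{-(\gamma+\gamma^++\gamma^-)t},\qquad n=\frac b2+n_\infty(1-b). \tag{6}$$

The eigenvalues are $n\pm\beta/2$, and the diagonal entries are $\rho_t(k)=n+\beta(\rho_0(k)-\frac12)$. Put $s^{\rm mix}=\frac12\sum_\pm s(n\pm\beta/2)$. A pair inside $A$ contributes $2s^{\rm mix}$, and a member whose partner is outside contributes $s(\rho_t(k))$. For an interval of length $\ell$, therefore,

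$$S(\rho_A)=\ell s^{\rm mix}+\int_{-\pi}^\pi\frac{dk}{2\pi}\min(2|v|t,\ell)\big[s(\rho_t(k))-s^{\rm mix}\big]+o(\ell). \tag{7}$$

The same formula gives $S_1(q)$ whenever $q=n\ell+o(\ell)$. For two such intervals at distance $d$, the mutual information is

$$I=\int_{-\pi}^\pi\frac{dk}{2\pi}\max\big(\ell-\big|2|v|t-\ell-d\big|,0\big)\big[s(\rho_t(k))-s^{\rm mix}\big]+o(\ell). \tag{8}$$

For $\Gamma=0$, $g$ is constant in time and $g_{12}=(1+a\mathsf c\chi)^{-1}\mathsf c$. Then (5) reduces to (7) with each argument $z$ of $s$ replaced by $e^\lambda z/(1+az)$. This is the saddle-point result of [5].

### 5.3 Dephasing is not a renormalisation of the rates

Equation (7) might suggest replacing dephasing by an effective gain and loss. This fails already for the charge statistics.

Take pure dephasing, the Néel state and one interval. By (1), $\|U_t^\dagger PU_t-P\|_1\le2t$. The matrix $C_A$ has the same nonzero spectrum as $C_0U_t^\dagger PU_tC_0$, and $C_0PC_0$ is a projector. Hence $\operatorname{tr}C_A(1-C_A)\le2t$, which gives $\nu'(0)\le2\tau$.

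The Gaussian state with the same correlation matrix has $\nu'(0)\ge(1-e^{-2\Gamma\tau})/4$. The two disagree for $\tau<1/8$ and large $\Gamma$.

## 6. The charged moment and the kinetic equation

### 6.1 An exact evolution equation

Let $B_u=U_{t,u}^\dagger PU_{t,u}$. It depends only on the noise after time $u$, so it is independent of $C_u$. For $a\in\mathbb C\setminus(-\infty,-1]$, define the $2L\times2L$ projector

$$G=\begin{pmatrix}1\\aB\end{pmatrix}R\,\begin{pmatrix}1&C\end{pmatrix},\qquad R=(1+aCB)^{-1},\qquad M=G_{11}+G_{22}-1 .$$

Since $R=1-aCB(1+aBCB)^{-1}B$, we have $\|G\|\lesssim1$ locally uniformly in $a$. Write $G_u=G(C_u,B_u)$. Then

$$G_u=U_uG_0U_u^\dagger,\qquad F=\log\det(1+aC_uB_u)\ \text{ for every }u,\qquad K=e^\lambda P(G_t)_{12}P .$$

Let $\delta^C_Y$ be the derivative along $C\mapsto e^{-i\epsilon Y}Ce^{i\epsilon Y}$, and define $\delta_Y^B$ in the same way. Put $\delta^\pm=\delta^C\pm\delta^B$ and $\delta_j=\delta_{P_j}$. Differentiating the column and the row in $G$ gives

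$$\delta_Y^CG=iGY(1-G),\qquad\delta^B_YG=-i(1-G)YG,\qquad \delta^C_YF=i\operatorname{tr}YM,\qquad \delta_Y^+F=0. \tag{9}$$

It follows that $\delta_j^+\delta_j^-G=[P_j,G]-2[P_jGP_j,G]$, and so

$$\sum_j\delta_j^+\delta_j^-G=-2[\operatorname{diag}G,G]. \tag{10}$$

The process $C_u$ is a forward diffusion with generator $\delta^C_h+\frac\gamma2\sum_j(\delta_j^C)^2$. The process $B_u$ is a backward diffusion with generator $-\delta^B_h+\frac\gamma2\sum_j(\delta_j^B)^2$. By independence, any smooth $\Psi_u(C_u,B_u)$ satisfies

$$\frac d{du}\mathbb E\Psi=\mathbb E\Big[\partial_u\Psi+\delta_h^+\Psi+\frac\gamma2\sum_j\delta_j^+\delta_j^-\Psi\Big]. \tag{11}$$

In particular, $\bar G_u=\mathbb EG_u$ obeys

$$\partial_u\bar G=-i[h,\bar G]-\gamma\,\mathbb E[\operatorname{diag}G,G]. \tag{12}$$

Equation (9) also gives the derivatives with respect to the noise. With $Y=U_{u,r}P_jU_{u,r}^\dagger$,

$$D_{j,r}G_u=i\sqrt\gamma\begin{cases}G_uY(1-G_u),&r<u,\\(1-G_u)YG_u,&r>u,\end{cases}\qquad D_{j,r}F=i\sqrt\gamma\,(M_r)_{jj}. \tag{13}$$

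### 6.2 Dispersion and self-averaging

Parseval's identity reads $\|\operatorname{diag}Y\|_2^2=L^{-1}\sum_\kappa|\operatorname{tr}e^{i\kappa x}Y|^2$, where $\kappa\in(-\pi,\pi]$ runs over the lattice momenta. Let $\|Y\|_>^2$ be the part of this sum with $|\kappa|>\kappa_0$. The first lemma is a lattice version of velocity averaging [20].

**Lemma 1.** For every matrix $Y$,

$$\frac1T\int_0^T\|e^{-ihu}Ye^{ihu}\|_>^2\,du\lesssim\big[(T\kappa_0)^{-1/3}+L^{-1}\big]\|Y\|_2^2 .$$

*Proof.* In momentum space, the mode $\kappa$ equals $\sum_kY_{k,k+\kappa}e^{iu\omega_k}$, with $\omega_k=-2\sin(\kappa/2)\sin(k+\kappa/2)$. The time average of $e^{iu(\omega_k-\omega_{k'})}$ has modulus at most $\min(1,2/(T|\omega_k-\omega_{k'}|))$.

For fixed $k$, at most $O(L\sqrt\zeta+1)$ momenta $k'$ satisfy $|\sin(k'+\kappa/2)-\sin(k+\kappa/2)|\le\zeta$. Each of the others contributes $O(1/(T\kappa_0\zeta))$. Take $\zeta=(T\kappa_0)^{-2/3}$, apply the Schur test, and sum over $\kappa$. ∎

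**Lemma 2.** Uniformly in unit vectors $f,f'$ and times $u,r$, and locally uniformly in $a$,

$$\operatorname{Var}\big(\langle f,G_uf'\rangle\,\big|\,\mathcal F_r\big)\lesssim\eta:=\ell^{-1/16}.$$

*Proof.* By (13), on each of the ranges $r'<u$ and $r'>u$,

$$D_{j,r'}\langle f,G_uf'\rangle=\sqrt\gamma\,(U_{r'}YU_{r'}^\dagger)_{jj},$$

where $Y$ is a random matrix, independent of $j$ and $r'$, with $\|Y\|_1\lesssim1$. By the Poincaré inequality, we must bound $\gamma\int_r^t\|\operatorname{diag}U_{r'}YU_{r'}^\dagger\|_2^2\,dr'$.

Cover each range by windows of length $T=\ell^{1/4}$ that start no earlier than $r$. By (1), the propagator within a window differs from the free one, in operator norm, by at most $(1+2T)\sqrt\gamma$ times the largest Brownian increment in that window. This error has conditional mean square $\lesssim T^3\gamma\log L\lesssim\eta$.

For the free evolution, take $\kappa_0=T^{-1/4}=\eta$. The modes $|\kappa|\le\kappa_0$ contribute $\lesssim\kappa_0\|Y\|_1^2$. By Lemma 1, the others contribute $\lesssim\eta$ on average over the window. Since $\gamma t$ is bounded, the claim follows. ∎

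Lemma 2 gives $\mathbb E\|\operatorname{diag}(G_u-\bar G_u)\|_2^2\lesssim\eta L$. This closes (12). Put $u=\xi\ell$ and

$$X(\xi)=e^{ihu}\bar G_ue^{-ihu},\qquad\mathcal D_\xi Y=e^{ihu}\operatorname{diag}(e^{-ihu}Ye^{ihu})e^{-ihu}.$$

Then

$$\partial_\xi X=-\Gamma[\mathcal D_\xi X,X]+\mathcal R,\qquad\|\mathcal R\|_2\lesssim\sqrt{\eta\ell}. \tag{14}$$

Because $C_0$ and $B_t=P$ are deterministic, $X$ satisfies (4) exactly, with $\mathsf c$ replaced by $C_0$ and $\chi$ by $e^{iht}Pe^{-iht}$.

### 6.3 The hydrodynamic limit

We use the calculus of locally Toeplitz sequences [21] in the following form. A *test operator* is a finite sum of terms

$$e^{2\pi imx/L}\varphi(\hat k)\qquad\text{and}\qquad e^{2\pi imx/L}\varphi(\hat k)(-1)^x,$$

with $m$ fixed and $\varphi$ continuous and periodic. The symbol of the first term is the diagonal matrix with entries $e^{2\pi imy/\Lambda}\varphi(k)$ and $e^{2\pi imy/\Lambda}\varphi(k+\pi)$. The symbol of the second is this matrix times $\sigma^x$. Shifting $\hat k$ by $O(1/L)$ changes $\varphi(\hat k)$ by $o(1)$ in norm. Hence symbols respect products and adjoints up to $o(1)$, and $\ell^{-1}\operatorname{tr}$ converges to $\langle\cdot\rangle$.

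A sequence $Y_\ell$ *has symbol* $\mathsf f$ if it is approximated arbitrarily well, in the seminorm $\limsup\ell^{-1/2}\|\cdot\|_2$, by test operators whose symbols tend to $\mathsf f$ in $L^2$. For norm-bounded sequences, the rules for products, adjoints and traces extend by approximation, and $\|\mathsf f\|_\infty\le\sup\|Y_\ell\|$. Polynomial approximation of $s$ then gives $\ell^{-1}\operatorname{tr}s(Y_\ell)\to\langle s(\mathsf f)\rangle$ when $0\le Y_\ell\le1$.

The identity

$$e^{ihu}e^{i\kappa x}e^{-ihu}=e^{i\kappa x}e^{iu[\cos(\hat k+\kappa)-\cos\hat k]} \tag{15}$$

shows that $e^{iht}Pe^{-iht}$ has symbol $\chi$. It also shows that $\mathcal D_\xi$ acts as $\mathsf D_\xi$ on test operators of the first kind.

For the second kind it suffices to take $\varphi=e^{im'k}$. The diagonal entries after free evolution are bounded by the Bessel sum $\sum_{i\in\mathbb Z}|J_{m'+iL}(2u\cos(\pi m/L))|$. This tends to zero for $\xi>0$: only boundedly many terms are not exponentially small, and each is $O(u^{-1/3})$. Since $\mathcal D_\xi$ is a contraction, it acts as $\mathsf D_\xi$ on every sequence that has a symbol.

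**Proposition 1.** Part (i) of the theorem holds, and $X(\xi)$ has symbol $g(\xi)$.

*Proof.* Expand $X=\sum_ma^mX^{(m)}$. By Cauchy's estimates, each coefficient is norm-bounded and each coefficient of $\mathcal R$ is $o(\sqrt\ell)$. At order zero, $X_{11}=1$ and $X_{21}=X_{22}=0$.

At each order, take the blocks in the sequence $21,11,22,12$. Equation (14) becomes

$$\partial_\xi X^{(m)}_{21}=\Gamma(1-\mathcal D_\xi)X^{(m)}_{21}+\cdots,\qquad \partial_\xi X^{(m)}_{11}=\cdots,$$

$$\partial_\xi X^{(m)}_{22}=\cdots,\qquad\partial_\xi X^{(m)}_{12}=-\Gamma(1-\mathcal D_\xi)X^{(m)}_{12}+\cdots .$$

Apart from the negligible remainder, the dots involve only coefficients already determined. By (4), so do the final values of the first three blocks and the initial value of the last.

Each of these linear equations is solved by a convergent Dyson series. By induction and dominated convergence, every $X^{(m)}(\xi)$ has a symbol. The same recursion, applied to (3)–(4), fixes all Taylor coefficients of $g$. This proves uniqueness.

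The sequence $X(\xi)$ is an analytic function of $a$, with values in the Banach space with norm $\sup_\ell\ell^{-1/2}\|\cdot\|_2$. Sequences that have a symbol form a closed subspace, and $X(\xi)$ lies in it for small $a$. By the identity theorem it lies there on the whole domain. Taking symbols in the integrated form of (14) gives (3)–(4). ∎

In particular, $e^{iht}(\mathbb EK)e^{-iht}$ has symbol $\vartheta_\lambda$. Therefore

$$\frac{\operatorname{tr}\mathbb EK}\ell\to\nu(\lambda),\qquad\frac{\mathbb EF}\ell\to\int_0^\lambda\nu,\qquad\frac{\operatorname{tr}s(\mathbb EK)}\ell\to\langle s(\vartheta_\lambda)\rangle. \tag{16}$$

### 6.4 Rare noise realisations

The charged moment is $\mathbb Ee^F$, whereas (16) gives $\mathbb EF$. Generic concentration bounds allow $\log\mathbb Ee^F$ and $\mathbb EF$ to differ at order $\ell$, so a further argument is needed.

**Proposition 2.** For real $\lambda$ and every $\theta>0$,

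$$\Xi(\theta):=\log\mathbb Ee^{\theta(F-\mathbb EF)}=o(\ell).$$

*Proof.* Let $\mathbb E^\theta$ be the expectation with weight proportional to $e^{\theta F}$. The logarithmic Sobolev inequality gives $(\Xi/\theta)'\le\frac12\mathbb E^\theta\|DF\|^2$. By (13),

$$\|DF\|^2=\gamma\int_0^t\|\operatorname{diag}M_u\|_2^2\,du\lesssim\ell .$$

By dominated convergence, it suffices to prove $\mathbb E^\theta\|DF\|^2=o(\ell)$ for each $\theta$.

*Step 1: reduction to long wavelengths.* By the Girsanov and Clark–Ocone formulas, under $\mathbb E^\theta$ each $W_j$ has drift $\theta\,\mathbb E^\theta[D_{j,u}F|\mathcal F_u]=O(\sqrt\gamma)$. Itô's formula for $\operatorname{tr}(e^{ih(u-r)}U_{u,r})$ then gives

$$\mathbb E^\theta\|U_{u,r}-e^{-ih(u-r)}\|_2^2\lesssim\gamma(u-r)L. \tag{17}$$

Fix an integer $m$ and a time $r$ proportional to $\ell$, and put

$$\Omega_u=e^{-ih(u-r)}e^{2\pi imx/L}e^{ih(u-r)}.$$

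Let $Y_u$ be either $M_u$ or a commutator $[(G_u)_{\alpha\beta},\Omega_u]$. Split $[0,t]$ into $\lceil m_*^{1/4}\rceil$ equal windows, and take $\kappa_0=2\pi m_*/L$.

By (17), within a window $Y_u$ differs from the free evolution of its starting value by $O(m_*^{-1/4}L)$ in mean squared Hilbert–Schmidt norm. Lemma 1 then yields

$$\frac1{tL}\int_0^t\mathbb E^\theta\|\operatorname{diag}Y_u\|_2^2\,du\lesssim\sum_{|m'|\le m_*}\frac1t\int_0^t\mathbb E^\theta\Big|\frac{\operatorname{tr}e^{2\pi im'x/L}Y_u}L\Big|^2du+m_*^{-1/4}+\frac1L. \tag{18}$$

Let $\ell\to\infty$ and then $m_*\to\infty$. The left side vanishes provided that each fixed mode on the right does.

*Step 2: the commutators.* By (15), $\|[\Omega_u,e^{2\pi im'x/L}]\|\lesssim t/L^2$. By cyclicity of the trace, each fixed mode of $[G_{\alpha\beta},\Omega_u]$ in (18) vanishes. Hence

$$\int_0^t\mathbb E^\theta\|\operatorname{diag}[G_{\alpha\beta},\Omega_u]\|_2^2\,du=o(\ell^2). \tag{19}$$

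*Step 3: an almost conserved quantity.* Let $\mu_u=L^{-1}\operatorname{tr}\Omega_uM_u$. It is bounded, and $(\partial_u+\delta_h^+)\mu=0$. From (9) and (10),

$$\delta_j^+\mu=-\frac iL[M,\Omega]_{jj},\qquad\sum_j\delta_j^+\delta_j^-\mu=-\frac2L\sum_{j,\alpha,\beta}(G_{\alpha\beta})_{jj}\,[G_{\beta\alpha},\Omega]_{jj}.$$

Also $|\delta_j^-\mu|\lesssim1/L$, $|\delta_j^-F|\lesssim1$ and $\delta^+F=0$.

Apply (11) to $\Psi=e^{\theta F}|\mu|^2$. Every term contains a diagonal entry of one of the commutators, so

$$\Big|\frac d{du}\mathbb E^\theta|\mu_u|^2\Big|\lesssim\frac\gamma L\,\mathbb E^\theta\sum_{j,\alpha,\beta}\big|[G_{\alpha\beta},\Omega_u]_{jj}\big| .$$

By (19) and the Cauchy–Schwarz inequality, the integral of the right side over $[0,t]$ is $o(1)$.

At the final time, $M_t=R-R^\dagger$. The diagonal blocks of $R$ with respect to $P$ are $(1+aC_A)^{-1}$ and $1$, both Hermitian. So $M_t$ is block off-diagonal, and

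$$|\mu_t|\lesssim L^{-1/2}\|[\Omega_t,P]\|_2\to0,$$

because the symbols of $\Omega_t$ and $P$ are diagonal and commute.

Thus $\mathbb E^\theta|\mu_r|^2\to0$. Since $\mu_r$ is the mode $m$ of $M_r$, and $m$ and $r$ were arbitrary, (18) applies to $Y=M$. ∎

Together with (16), this proves the formula for $Z(\lambda)$ in part (ii).

## 7. From correlation matrices to entropies

### 7.1 Continuity of the entropy of Gaussian mixtures

The next lemma adapts the smoothing argument for Wasserstein continuity of entropy [22]. The version needed here must not refer to a fixed basis of modes.

**Lemma 3.** Let $K,K'$ be random $N\times N$ correlation matrices with $\mathbb E\|K-K'\|_1\le\epsilon N$, where $0<\epsilon<1/2$. Then

$$\big|S(\mathbb E\rho[K])-S(\mathbb E\rho[K'])\big|\le2N\big[\epsilon\log(4/\epsilon)+s(\epsilon)\big].$$

*Proof.* Put $K_\epsilon=\epsilon+(1-2\epsilon)K$ and $\omega=\mathbb E\rho[K_\epsilon]$. For a unit vector $f$, let $w=c(f)+c^\dagger(f)$, which is Hermitian and unitary.

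The matrix $\mathcal Q=K_\epsilon/(1-K_\epsilon)$ lies between $\epsilon$ and $1/\epsilon$. For $\rho=\rho[K_\epsilon]$,

$$\rho^{-1/2}w\rho^{1/2}=c(\mathcal Q^{1/2}f)+c^\dagger(\mathcal Q^{-1/2}f).$$

Hence $w\rho w\le(4/\epsilon)\rho$, and averaging gives the same inequality for $\omega$. Conjugation by $w$ gives the reverse comparison. Operator monotonicity of the logarithm yields

$$\|w(\log\omega)w-\log\omega\|\le\log(4/\epsilon). \tag{20}$$

The normal-ordered correlators of $\rho[K]$ are minors of $K$. In a basis containing $f$, a minor is affine in the entry $K_{ff}$, and its cofactor does not involve that row or column. With $K^f=(1-ff^\dagger)K(1-ff^\dagger)$, the derivative along $ff^\dagger$ is therefore

$$\partial_{ff^\dagger}\rho[K]=\rho[K^f+ff^\dagger]-\rho[K^f]=w\rho[K^f]w-\rho[K^f]. \tag{21}$$

Diagonalise $K'-K_\epsilon$ and integrate (21) along the segment between the two matrices. Using (20) and $\mathbb E\|K'-K_\epsilon\|_1\le2\epsilon N$, we get

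$$S(\mathbb E\rho[K'])\le-\operatorname{Tr}\big(\mathbb E\rho[K']\log\omega\big)\le S(\omega)+2\epsilon N\log(4/\epsilon).$$

Finally, $\omega$ is obtained from $\mathbb E\rho[K]$ by conjugating independently with each of the $2N$ Majorana operators, with probability $(1-\sqrt{1-2\epsilon})/2\le\epsilon$. Hence $S(\omega)\le S(\mathbb E\rho[K])+2Ns(\epsilon)$. Exchanging $K$ and $K'$ completes the proof. ∎

### 7.2 The Gaussian upper bound is attained

**Proposition 3.** For $K$ in (2) and every real $\lambda$,

$$S(\mathbb E\rho[K])=\operatorname{tr}s(\mathbb EK)+o(\ell).$$

*Proof.* The upper bound is the maximum-entropy property of Gaussian states. For the lower bound, Lemma 3 allows us to replace $K$ by $K_\epsilon$ and to send $\epsilon\to0$ after $\ell\to\infty$. So assume $\epsilon\le K\le1-\epsilon$.

We reveal the noise gradually. Consider the martingales $\varrho_r=\mathbb E[\rho[K]|\mathcal F_r]$ and $K_r=\mathbb E[K|\mathcal F_r]$, and write

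$$d\varrho_r=\sum_j\sigma_j\,dW_j,\qquad dK_r=\sum_j\Delta_j\,dW_j .$$

The operator $\sigma_j$ is traceless and has correlation matrix $\Delta_j$. By the Clark–Ocone formula and (13), $\|\Delta_j\|_1\lesssim\sqrt\gamma$.

At $r=t$ we have $S(\varrho_t)=\operatorname{tr}s(K_t)$. Itô's formula therefore gives

$$S(\varrho_0)-\operatorname{tr}s(K_0)=\frac12\,\mathbb E\int_0^tdr\sum_j\big[\mathcal I(\varrho_r;\sigma_j)-\mathcal I_1(K_r;\Delta_j)\big], \tag{22}$$

where $-\mathcal I$ and $-\mathcal I_1$ are the Hessians of $S$ and $\operatorname{tr}s$.

Use the identity $(\log z-\log z')/(z-z')=\int_0^1d\zeta/(\zeta z+(1-\zeta)z')$ in an eigenbasis and complete the square, as in [23]. This gives

$$\mathcal I(\varrho;\sigma)=\int_0^1d\zeta\,\sup_O\Big\{2\operatorname{Re}\operatorname{Tr}O^\dagger\sigma-\zeta\operatorname{Tr}\varrho OO^\dagger-(1-\zeta)\operatorname{Tr}\varrho O^\dagger O\Big\}, \tag{23}$$

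$$\mathcal I_1(K_r;\Delta)=\int_0^1d\zeta\,\operatorname{tr}Y_\zeta^\dagger\Delta,\qquad\zeta K_rY_\zeta(1-K_r)+(1-\zeta)(1-K_r)Y_\zeta K_r=\Delta. \tag{24}$$

With $\mathcal Q=K_r/(1-K_r)\ge\epsilon$, the solution of the last equation is

$$(1-K_r)Y_\zeta(1-K_r)=\int_0^\infty e^{-z\zeta\mathcal Q}\,\Delta\,e^{-z(1-\zeta)\mathcal Q}\,dz .$$

Thus $\|Y_\zeta\|_1\le\epsilon^{-3}\|\Delta\|_1$.

In (23) choose $O=\sum_{il}Y_{il}c_i^\dagger c_l-\operatorname{tr}YK_r$, with $Y=Y_\zeta$. Then $\operatorname{Tr}O^\dagger\sigma=\operatorname{tr}Y^\dagger\Delta$. Put $E=K-K_r$ and apply Wick's theorem to each realisation:

$$\operatorname{Tr}\varrho_rOO^\dagger=\operatorname{tr}\big[Y^\dagger K_rY(1-K_r)\big]+\mathbb E\big[\,|\operatorname{tr}YE|^2-\operatorname{tr}YEY^\dagger E\;\big|\,\mathcal F_r\big].$$

The formula for $O^\dagger O$ is the same, with $K_r$ and $1-K_r$ exchanged in the first term.

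The matrix $Y$ is $\mathcal F_r$-measurable. Expand it in its singular vectors. Lemma 2 and the Cauchy–Schwarz inequality bound the conditional expectation by $O(\eta\|Y\|_1^2)$. By (24), the remaining terms in (23) add up to $\mathcal I_1$. Hence

$$\mathcal I\ge\mathcal I_1-O(\epsilon^{-6}\eta\gamma).$$

The right side of (22) is then at least $-O(\epsilon^{-6}\eta\gamma tL)=-o(\ell)$. ∎

At $\lambda=0$ we have $\rho_A=\mathbb E\rho[K]$, so Proposition 3 and (16) complete part (ii).

### 7.3 Projection on a charge sector

Since $\partial_\lambda K=K(1-K)$, Vitali's theorem gives

$$\nu'(\lambda)=\lim\ell^{-1}\mathbb E\operatorname{tr}K(1-K).$$

Also $K(1-K)\ge e^{-|\lambda|}C_A(1-C_A)$. Thus $\nu'(0)>0$ implies $\nu'>0$ everywhere.

Let $q/\ell\to\nu(\lambda)$. Denote by $p_C(q)$ and $p_K(q)$ the probabilities of charge $q$ in $\rho[C_A]$ and $\rho[K]$. By (2),

$$p_C(q)=e^{F-\lambda q}p_K(q),\qquad p(q)=\mathbb E\,p_C(q).$$

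*The probability.* By the Poincaré inequality and (13), the quantities $F$, $\operatorname{tr}K$ and $\operatorname{tr}K(1-K)$ have variance $O(\ell)$. With probability tending to one, therefore, $F=\mathbb EF+o(\ell)$ and the charge in $\rho[K]$ has mean $q+o(\ell)$ and variance of order $\ell$.

This charge is a sum of $N$ independent Bernoulli variables. A further exponential tilt of size $o(1)$ makes its mean exactly $q$. For such sums, an integer mean is a most probable value [24]. Hence $p_K(q)\ge e^{-o(\ell)}/(N+1)$ on this event, which bounds $p(q)$ from below.

The matching upper bound follows from $p_K\le1$ and Proposition 2. We obtain

$$\log p(q)=\mathbb EF-\lambda q+o(\ell). \tag{25}$$

This is the second limit in (5). The bound $p(q)\le Z(\lambda)e^{-\lambda q}$ with $\lambda\to\pm\infty$ gives the last claim of (iii).

*The entropy.* Let $\mathbb E^q$ be the expectation with density $p_C(q)/p(q)$, and let $\mathcal H$ be its relative entropy with respect to Wiener measure. Then

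$$\rho_A(q)=\mathbb E^q\,\frac{\Pi_q\rho[K]}{p_K(q)} .$$

By (25) and the variational inequality for relative entropy,

$$\mathcal H+\mathbb E^q\log\frac1{p_K(q)}=\mathbb E^q(F-\mathbb EF)+o(\ell)\le\frac{\mathcal H+\Xi(2)}2+o(\ell).$$

Both terms on the left are nonnegative. By Proposition 2, both are $o(\ell)$. We use them to remove first the projection and then the change of noise law.

In an eigenbasis of $K$, the state $\rho[K]$ is a product measure on occupation patterns. The state $\Pi_q\rho[K]/p_K(q)$ is the same measure conditioned on the charge, and has relative entropy $\log(1/p_K(q))$ with respect to it. Marton's inequality [25] couples the two with mean Hamming distance at most $\sqrt{(N/2)\log(1/p_K(q))}$.

Each pattern is a Gaussian state, and Hamming distance equals the trace-norm distance between the correlation matrices. Jensen's inequality and Lemma 3 give

$$S_1(q)=S(\mathbb E^q\rho[K])+o(\ell).$$

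Next, couple the noise laws by Talagrand's inequality. A shift of the noise acts as a diagonal potential, so Duhamel's formula gives

$$\|C_t-C_t'\|_2^2\le4\gamma t\sum_j\int_0^t|\partial_r(W_j-W_j')|^2dr .$$

The resolvent identity gives $\|K-K'\|_2\lesssim\|C_t-C_t'\|_2$. Thus $\mathbb E\|K-K'\|_1\lesssim\sqrt{N\mathcal H}=o(\ell)$. Lemma 3 and Proposition 3 now yield

$$S_1(q)=S(\mathbb E\rho[K])+o(\ell)=\operatorname{tr}s(\mathbb EK)+o(\ell).$$

With (16), this proves (iii).

*The range of sectors.* If $\Gamma^\pm>0$, the spectrum of $C_A$ stays in a compact subset of $(0,1)$. This gives the first claim of (iv).

In general, $C_t^2\le C_t$ and Jensen's inequality give

$$\mathbb E\operatorname{tr}C_A(1-C_A)\ge\|P(\mathbb EC_t)(1-P)\|_2^2 .$$

Hence $\nu'(0)\ge\langle\chi g_{12}(1-\chi)g_{12}\rangle$, evaluated at $a=0$ and $\xi=\tau$. In the second case of (iv) this is positive. Indeed, the off-diagonal entry of (6) is nonzero for almost every $k$, and a positive fraction of pairs is shared between $A$ and its complement.

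### 7.4 The infinite chain

In (1), $V_u$ is generated by nearest-neighbour hopping of norm at most one. Its Dyson terms on the ring and on the line agree near $A$ up to an order equal to the distance from $A$ to the point where the ring is closed.

For the Néel and dimer states and any given $z>0$, the two matrices $C_A$ therefore differ by $O(e^{-z\ell})$ once $\Lambda$ is large enough. This holds for every noise realisation. In particular, the limits (16) do not depend on $\Lambda$ for large $\Lambda$.

Equation (21) gives $\|\rho[C]-\rho[C']\|_1\le2\|C-C'\|_1$, so the reduced states are also exponentially close. Choose $z>|\lambda||\mathcal A|$, which exceeds the decay rate of $p(q)$ in (5). The normalised sector states are then exponentially close as well, and Fannes' inequality transfers the results to the infinite chain. ∎

## 8. Conclusions

We have extended the quasiparticle picture for the symmetry-resolved von Neumann entropy from gain and loss to a non-quadratic Lindbladian that includes dephasing. At leading order, each sector has the entropy of a Gaussian state of quasiparticle pairs. In typical sectors, dephasing damps the pairs as in (6), giving the closed formulas (7) and (8). In atypical sectors, the pairs interact through the self-consistent equation (3). We have shown that this equation has a unique analytic solution, but we have not found it in closed form when $\Gamma$ and $\lambda$ are both nonzero.

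Our results do not cover Rényi entropies or the negativity in the presence of dephasing. The continuity bound of Lemma 3 is specific to the von Neumann entropy, so these quantities need a different argument. Dissipators that do not produce mixtures of Gaussian states, such as two-body loss, also remain open.

## References

1. P. Calabrese and J. Cardy, J. Stat. Mech. (2005) P04010; M. Fagotti and P. Calabrese, Phys. Rev. A 78, 010306 (2008).
2. M. Goldstein and E. Sela, Phys. Rev. Lett. 120, 200602 (2018).
3. G. Parez, R. Bonsignori and P. Calabrese, Phys. Rev. B 103, L041104 (2021).
4. V. Alba and F. Carollo, Phys. Rev. B 103, L020302 (2021); F. Carollo and V. Alba, Phys. Rev. B 105, 144305 (2022).
5. S. Murciano, P. Calabrese and V. Alba, arXiv:2303.12120.
6. F. Caceffo and V. Alba, arXiv:2406.15328.
7. R. Travaglino, F. Rottoli and P. Calabrese, arXiv:2601.23234.
8. V. Alba, arXiv:2612.34817.
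9. M. V. Medvedyeva, F. H. L. Essler and T. Prosen, Phys. Rev. Lett. 117, 137202 (2016).
10. X. Cao, A. Tilloy and A. De Luca, SciPost Phys. 7, 024 (2019); M. Coppola, G. T. Landi and D. Karevski, arXiv:2212.11029.
11. T. Ishiyama, K. Fujimoto and T. Sasamoto, arXiv:2504.06989.
12. J. Costa, P. Ribeiro and A. De Luca, arXiv:2504.00188.
13. F. Lange, Z. Lenarčič and A. Rosch, arXiv:1801.07646; L. Lumia, G. Aupetit-Diallo, J. Dubail and M. Collura, arXiv:2412.01896.
14. V. Alba, arXiv:2507.11674 and arXiv:2612.16447.
15. D. Nualart, *The Malliavin Calculus and Related Topics*, Springer (2006).
16. L. Gross, Amer. J. Math. 97, 1061 (1975).
17. M. Talagrand, Geom. Funct. Anal. 6, 587 (1996); D. Feyel and A. S. Üstünel, Probab. Theory Relat. Fields 128, 347 (2004).
18. S. Murciano, P. Calabrese and L. Piroli, arXiv:2206.05083, and references therein.
19. G. Eilenberger, Z. Phys. 214, 195 (1968); Yu. V. Nazarov, Ann. Phys. (Leipzig) 8, SI-193 (1999).
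20. F. Golse, P.-L. Lions, B. Perthame and R. Sentis, J. Funct. Anal. 76, 110 (1988).
21. G. Barbarino, C. Garoni and S. Serra-Capizzano, Electron. Trans. Numer. Anal. 53, 28 (2020).
22. Y. Polyanskiy and Y. Wu, IEEE Trans. Inf. Theory 62, 3992 (2016); G. De Palma, M. Marvian, D. Trevisan and S. Lloyd, arXiv:2009.04469; G. De Palma and D. Trevisan, arXiv:2210.11446.
23. A. Lesniewski and M. B. Ruskai, J. Math. Phys. 40, 5702 (1999).
24. J. N. Darroch, Ann. Math. Statist. 35, 1317 (1964).
25. K. Marton, IEEE Trans. Inf. Theory 32, 445 (1986).
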